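\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddt}{\frac{d^2}{dt^2}\Big|_{t=0}}
\newcommand{\ithead}[1]{\par\medskip\noindent\textit{#1}\enspace}

\title[A short proof of the Gromov--Ros conjecture]
{A short proof of the Gromov--Ros conjecture for rank-one symmetric spaces
of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}
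\subjclass[2020]{Primary 53C42, 49Q10; Secondary 53C35}
\keywords{Isoperimetric inequality, rank-one symmetric spaces,
finite-perimeter sets, second variation, Damek--Ricci spaces}

\begin{document}

\begin{abstract}
Kalaj recently showed that in a rank-one symmetric space of noncompact type
the geodesic balls are the only sets of least perimeter for their volume.
We give a short proof of this theorem, including the equality case. We keep
his second-variation strategy but use a different deformation. It moves
points along rays with speed proportional to $\sinh^2r$, it is smooth at the
center, and its Jacobian is affine in the parameter. No volume correction is
needed, and the sign of the traced second variation follows from
$\tanh r\le\coth r$. The real, complex, quaternionic, and Cayley spaces are
covered by one computation, with no polynomial certificates. The argument
also classifies smooth stable domains and extends to Damek--Ricci spaces.
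\end{abstract}

\maketitle

\section{Introduction}

The isoperimetric problem in a rank-one symmetric space $M$ of noncompact
type asks for the sets that attain
\[
 I_M(V)=\inf\{\Per(E):\Vol(E)=V\},\qquad 0<V<\infty .
\]
In real hyperbolic space these have long been known to be the geodesic balls.
The same answer was expected in the complex, quaternionic, and Cayley
hyperbolic spaces. This expectation is named after Gromov \cite{Gromov} and
Ros \cite{Ros}, and it was confirmed by Kalaj \cite{Kalaj}.

\ithead{Main theorem.}
The purpose of this paper is to give a short proof of Kalaj's result.

\begin{theorem}[Gromov--Ros conjecture; {\cite[Theorem~1.1]{Kalaj}}]
\label{thm:main}
In a rank-one symmetric space $M$ of noncompact type, let $E$ be a set of
finite perimeter with $0<\Vol(E)<\infty$, and let $B$ be a geodesic ball of
the same volume. Then
\[
 \Per(E)\ge\Per(B).
\]
Equality holds exactly when $E$ differs from some geodesic ball by a null
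set.
\end{theorem}

In polar coordinates about $o\in M$ write $dV=A(r)\,dr\,d\sigma$. For small
$a\in T_oM$ we define $F_a(r,\theta)=(\rho,\theta)$ by
\[
 \int_r^\rho A(s)\,ds=A(r)\sinh^2r\,\langle a,\theta\rangle .
\]
The Jacobian of $F_a$ is affine in $a$. For a bounded set $E$, a suitable
choice of $o$ removes the linear term from $\Vol(F_aE)$, and then the volume
does not depend on $a$ at all. On the other hand, let $J(a)$ be the factor by
which $F_a$ multiplies area on a tangent hyperplane with unit normal $\nu$.
We show that
\[
 \tr D^2J(0)\le-\sinh^4r\,\bigl(1-\langle\nu,\partial_r\rangle^2\bigr).
\]
A minimizer must therefore have a radial normal, and it follows quickly that
it is a ball.

\ithead{Two further consequences.}
Since $F_a$ is smooth, it can be applied directly to stable domains. The next
statement was proved for complex hyperbolic space in
\cite[Theorem~1.3]{Kalaj}, by a separate argument with cutoffs at the center.
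For constant curvature see \cite{BdCE}.

\begin{theorem}\label{thm:stable}
Let $\Omega$ be a nonempty bounded open set with smooth boundary in a
rank-one symmetric space of noncompact type. If $\partial\Omega$ has constant
mean curvature and is stable under volume-preserving variations, then
$\Omega$ is a geodesic ball.
\end{theorem}

The proof makes no use of the isotropy group, and a small change carries it
beyond symmetric spaces. We have not found the following result in the
literature.

\begin{theorem}\label{thm:DR}
The conclusion of Theorem~\ref{thm:main} holds in every Damek--Ricci space.
\end{theorem}

\ithead{Relation with previous work.}
Silini \cite{Silini} treated Hopf-symmetric sets. The only earlier proof of
Theorem~\ref{thm:main} known to us is that of \cite{Kalaj}, and we owe the
overall plan to it: center a minimizer, stretch it along rays using linear
functions of the direction, trace the second variation of the cofactor, deduce
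that the normal is radial, and compare with the outermost sphere. Centering
followed by summation over coordinate functions goes back to Weinberger
\cite{Weinberger} and Hersch \cite{Hersch}. It was used in rank-one spaces by
Aithal and Santhanam \cite{AS}, and for the second variation at an optimizer
by Frank and Lieb \cite{FL}. Deforming a volume form linearly is a device
familiar from Moser \cite{Moser}.

What is new here is the family $F_a$ and the factorization that gives the sign
of its trace. The stretches in \cite{Kalaj} are only Lipschitz at the center,
so they require uniform bi-Lipschitz estimates. They preserve volume only
after a log-partition correction. Most importantly, the sign of their trace is
established by three separate polynomial expansions, one for each non-real
geometry, with coefficients of degree up to eight in $\sinh^2r$. None of these
steps occurs below. We use no result from \cite{Kalaj}, and the real case is
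proved along with the others.

\ithead{Organization.}
Section~\ref{sec:proof} is the complete proof of Theorem~\ref{thm:main}.
Section~\ref{sec:further}, which is not needed for it, proves
Theorems~\ref{thm:stable} and~\ref{thm:DR}.

\section{The linear-volume framework for rank-one spaces}\label{sec:proof}

We write $n=\dim M\ge2$, and denote by $\partial^*E$ and $\nu_E$ the reduced
boundary and the outer unit normal of a finite-perimeter set $E$. Besides the
Gauss--Green formula, we quote two general facts. Both are also used in
\cite{Kalaj}.

\ithead{Existence.}
In a complete connected Riemannian manifold whose isometry group acts
cocompactly, $I_M(V)$ is attained for every $0<V<\Vol(M)$, and every minimizer
is bounded after modification on a null set
\cite[Section~4.4, Theorem~4.25 and Lemmas~4.26--4.27]{Ritore}. This applies
to every homogeneous space.

\ithead{Area formula.}
If $F$ is a diffeomorphism of an open set $U\subset M$ onto an open subset of
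$M$, and $E\Subset U$ has finite perimeter, then
\begin{equation}\label{eq:area}
 \Per(FE)=\int_{\partial^*E}|\cof DF\,\nu_E|\,d\mathcal H^{n-1},
 \qquad \cof L=(\det L)L^{-T},
\end{equation}
with matrices taken in orthonormal frames. This is
\cite[Proposition~17.1]{Maggi}, read in charts.

\subsection{Root multiplicities and polar coordinates}

The space $M$ is a homogeneous Hadamard manifold with parallel curvature.
Theorem~\ref{thm:main} is unaffected by scaling the metric. We scale it so
that, for each unit vector $\theta$, the Jacobi operator on $\theta^\perp$ has
eigenvalues $-1$ and $-4$, with multiplicities $p$ and $q$ independent of
$\theta$; see \cite{Helgason}. Here $p+q=n-1$, and $q=0$ in the real case.

Take polar coordinates $(r,\theta)\mapsto\exp_o(r\theta)$ about a point $o$,
and put $N=\partial_r$. Given $\theta$, let $e_1,\dots,e_{n-1}$ be an
orthonormal eigenbasis of $\theta^\perp$. By the Jacobi equation, the angular
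vector $e_i$ corresponds at $(r,\theta)$ to $b_i(r)X_i$, where
$N,X_1,\dots,X_{n-1}$ is a parallel orthonormal frame along the ray and
\[
 b_i(r)=\sinh r\qquad\text{or}\qquad b_i(r)=\sinh r\cosh r .
\]
Thus $dV=A(r)\,dr\,d\sigma$, where $A=\prod_ib_i=\sinh^{n-1}r\cosh^qr$ is
strictly increasing. Put
\[
 k_i=\frac{b_i'}{b_i},\qquad h=\frac{A'}{A}=\sum_ik_i>0 .
\]
Each $k_i$ equals $\coth r$ or $\coth r+\tanh r=2\coth2r$, and in both cases
$k_i'=-b_i^{-2}$. Hence
\begin{equation}\label{eq:facts}
 \coth r\le k_i\le2\coth r,\qquad
 \frac{b_i''}{b_i}\ge1,\qquad
 \sum_i\frac1{b_i^2}=-h' .
\end{equation}

\subsection{Smooth stretches and exact volume}

Set
\[
 u(r)=\sinh^2r,\qquad \psi=\frac{u'}u=2\coth r,\qquad
 w=\frac{(Au)'}{A}=u(\psi+h).
\]
For $a\in T_oM$ define $F_a(o)=o$ and $F_a(r,\theta)=(\rho,\theta)$, where
$\rho>0$ solves
\begin{equation}\label{eq:def}
 \int_r^\rho A(s)\,ds=A(r)u(r)\langle a,\theta\rangle .
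\end{equation}

\begin{lemma}\label{lem:stretch}
Let $U$ be a ball centered at $o$. For $a$ near $0$, the point $F_a(x)$ is
defined for all $x\in\overline U$ and depends smoothly on $(a,x)$. The map
$F_a$ is a diffeomorphism of $U$ onto its image, and
\begin{equation}\label{eq:jac}
 \Jac F_a=1+w(r)\langle a,\theta\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Use normal coordinates $x=r\theta$ and write $\rho=\mu r$, so that
$F_a(x)=\mu x$. Then \eqref{eq:def} reads
\[
 \int_1^\mu\frac{A(sr)}{A(r)}\,ds=\frac{u(r)}{r^2}\,\langle a,x\rangle .
\]
The two quotients are analytic and even in $r$, so both sides are smooth in
$(\mu,a,x)$, also at $x=0$. The left side has positive derivative in $\mu>0$,
and $\mu=1$ is the solution for $a=0$. By the implicit function theorem and
compactness, $\mu(a,x)$ exists and is smooth for small $a$ and
$x\in\overline U$. The map $F_a$ is then $C^1$-close to the identity on a
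Euclidean ball, so it is a diffeomorphism onto its image.

Differentiating \eqref{eq:def} gives
\begin{equation}\label{eq:drho}
 A(\rho)\,d\rho
 =A(r)\Bigl[\bigl(1+w(r)\langle a,\theta\rangle\bigr)\,dr
 +u(r)\langle a,d\theta\rangle\Bigr].
\end{equation}
Taking the wedge product with $d\sigma$ proves \eqref{eq:jac}.
\end{proof}

\begin{lemma}\label{lem:center}
For every bounded measurable set $E$ of positive volume, the center $o$ can be
chosen so that $\Vol(F_aE)=\Vol(E)$ for all small $a\in T_oM$.
\end{lemma}

\begin{proof}
The function $W(r)=\int_0^rw(s)\,ds$ is analytic and even, and $W\ge u$
because $w\ge u'$ for $r>0$. Hence
\[
 \Phi(z)=\int_EW\bigl(d(z,x)\bigr)\,dV_x
\]
is smooth on $M$ and tends to infinity as $z\to\infty$. Let $o$ be a minimum
point. The gradient of $d(\cdot,x)$ at $o$ is $-\theta$ when
$x=\exp_o(r\theta)$, so
\[
 0=\nabla\Phi(o)=-\int_Ew(r)\,\theta\,dV .
\]
Now integrate \eqref{eq:jac} over $E$.
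\end{proof}

\subsection{The cofactor trace and its sign}

\begin{proposition}[Trace inequality]\label{prop:trace}
Let $x=(r,\theta)\ne o$, let $\nu\in T_xM$ be a unit vector, and put
$\alpha=\langle\nu,N\rangle$ and $J(a)=|\cof DF_a(x)\,\nu|$. Then
\begin{equation}\label{eq:trace}
 \tr D^2J(0)\le-u(r)^2\,(1-\alpha^2).
\end{equation}
\end{proposition}

\begin{proof}
Dots denote $t$-derivatives at $t=0$, and radial functions without an argument
are evaluated at $r$. If $Y(t)$ is a smooth curve of vectors with $Y(0)=\nu$,
then for every $c\in\mathbb R$
\begin{equation}\label{eq:norm}
 \ddt|Y|
 =\langle\ddot Y,\nu\rangle+|\dot Y|^2-\langle\dot Y,\nu\rangle^2
 \le\langle\ddot Y,\nu\rangle+|\dot Y-c\nu|^2 .
\end{equation}
The trace can be computed in any orthonormal basis of $T_oM$. Since $x$ is
fixed, we may use the basis $\theta,e_1,\dots,e_{n-1}$ adapted to $x$. Write
$\nu=\alpha N+\sum_i\nu_iX_i$.

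\ithead{The directions $a=te_i$.}
Here $F_a(x)=x$. By \eqref{eq:drho}, $DF_a(x)$ is the shear that sends $X_i$
to $X_i+(tu/b_i)N$ and fixes the other frame vectors. Thus
\[
 J(te_i)=\Bigl|\nu-\frac{t\alpha u}{b_i}X_i\Bigr| .
\]
Using \eqref{eq:norm} with $c=0$, and then \eqref{eq:facts}, we obtain
\begin{equation}\label{eq:shear}
 \sum_i\ddt J(te_i)\le\alpha^2u^2\sum_i\frac1{b_i^2}=-\alpha^2u^2h' .
\end{equation}

\ithead{The direction $a=t\theta$.}
Now the last term of \eqref{eq:drho} vanishes at $x$. So $DF_a(x)$ is
diagonal, with entries $(1+tw)A(r)/A(\rho)$ and $b_i(\rho)/b_i(r)$, and its
determinant is $1+tw$. Therefore
\[
 J(t\theta)=\Bigl|\lambda_0\alpha N+\sum_i\lambda_i\nu_iX_i\Bigr|,
 \qquad
 \lambda_0=\frac{A(\rho)}{A(r)},\qquad
 \lambda_i=(1+tw)\frac{b_i(r)}{b_i(\rho)} .
\]
By \eqref{eq:def} we have $d\rho/dt=uA(r)/A(\rho)$, and so
$d\lambda_0/dt=u\,h(\rho)$. This gives
\[
 \dot\rho=u,\qquad \ddot\rho=-u^2h,\qquad
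 \dot\lambda_0=uh,\qquad \ddot\lambda_0=u^2h',
\]
and by the chain rule
\[
 \frac{b_i(r)}{b_i(\rho)}
 =1-tuk_i+\frac{t^2u^2}2\Bigl(2k_i^2-\frac{b_i''}{b_i}+hk_i\Bigr)+O(t^3).
\]
Multiplying by $1+tw=1+tu(\psi+h)$, we find
\begin{equation}\label{eq:lambda}
 \dot\lambda_i-uh=u(\psi-k_i),\qquad
 \ddot\lambda_i=-u^2\Bigl(2k_i(\psi-k_i)+hk_i+\frac{b_i''}{b_i}\Bigr).
\end{equation}
Hence \eqref{eq:norm} with $c=uh$ yields
\begin{equation}\label{eq:radial}
 \ddt J(t\theta)\le\alpha^2u^2h'
 +u^2\sum_i\nu_i^2
 \Bigl[(\psi-k_i)(\psi-3k_i)-hk_i-\frac{b_i''}{b_i}\Bigr].
\end{equation}

\ithead{The sum.}
When \eqref{eq:shear} and \eqref{eq:radial} are added, the terms containing
$h'$ cancel. Since $\psi=2\coth r$, \eqref{eq:facts} gives
$k_i\le\psi\le2k_i$, and so
\[
 (\psi-k_i)(\psi-3k_i)\le0 .
\]
Each bracket in \eqref{eq:radial} is therefore at most $-1$. As
$\sum_i\nu_i^2=1-\alpha^2$, this proves \eqref{eq:trace}.
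\end{proof}

\begin{remark}[Why the speed is $\sinh^2r$]
Inequalities \eqref{eq:shear} and \eqref{eq:radial} hold for any positive
speed $u$. The choice $u=\sinh^2r$ places $u'/u$ between $k_i$ and $3k_i$ for
every $i$, and it also makes $F_a$ smooth at $o$. The stretches of
\cite{Kalaj} have speed $nA^{-1}\int_0^rA$, for which $u'/u\to0$ at infinity.
The product $(\psi-k_i)(\psi-3k_i)$ is then positive for large $r$, and has to
be weighed against terms that depend on the multiplicities.
\end{remark}

\subsection{Finite-perimeter rigidity}

\begin{proposition}\label{prop:normal}
Let $E$ be a bounded finite-perimeter set. Then $P(a)=\Per(F_aE)$ is smooth
near $a=0$. If $\tr D^2P(0)\ge0$, then $\nu_E=\pm N$ at
$\mathcal H^{n-1}$-almost every point of $\partial^*E$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:stretch} with $U\Supset E$. For small $a$, the function
$|\cof DF_a(x)\,\nu|$ is smooth in $(a,x,\nu)$, and $(x,\nu)$ ranges over the
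compact unit tangent bundle of $\overline U$. We may therefore differentiate
\eqref{eq:area} under the integral. The point $o$ is $\mathcal H^{n-1}$-null,
so Proposition~\ref{prop:trace} gives
\[
 \tr D^2P(0)\le-\int_{\partial^*E}
 u(r)^2\bigl(1-\langle\nu_E,N\rangle^2\bigr)\,d\mathcal H^{n-1}.
\]
The claim follows because $u>0$ away from $o$.
\end{proof}

\begin{lemma}\label{lem:outer}
Let $E$ be a bounded finite-perimeter set of positive volume with
$\nu_E=\pm N$ almost everywhere on $\partial^*E$. Then there is $R>0$ such
that $E\subset B_R(o)$ up to a null set and $\Per(E)\ge\Per(B_R(o))$.
\end{lemma}

\begin{proof}
Take a product chart $(r,y)$, with $y$ a local coordinate on the direction
sphere, and write $dV=m\,dr\,dy$. For a test function $\zeta$ in this chart,
the field $m^{-1}\zeta\,\partial_{y_j}$ is orthogonal to $N$ and has
divergence $m^{-1}\partial_{y_j}\zeta$. The Gauss--Green formula gives
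\[
 \int_E\partial_{y_j}\zeta\,dr\,dy=0 .
\]
So all angular distributional derivatives of $\chi_E$ vanish. The sphere is
connected, hence $\chi_E=f(r)$ almost everywhere for some
$f:(0,\infty)\to\{0,1\}$.

Let $R\in(0,\infty)$ be the essential supremum of $\{f=1\}$. Like $\chi_E$,
the function $f$ has locally bounded variation. Since it takes only the values
$0$ and $1$, it agrees almost everywhere near $R$ with a step function having
finitely many jumps. Thus $f=1$ almost everywhere on some interval
$(R-\varepsilon,R)$. In the open set $\{r>R-\varepsilon\}$ the sets $E$ and
$B_R(o)$ then agree up to a null set, and $\Per(E)\ge\Per(B_R(o))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $V>0$. By the existence theorem $I_M(V)$ is attained. Let $E$ be any
minimizer, taken bounded, and choose $o$ by Lemma~\ref{lem:center}. The sets
$F_aE$ have volume $V$, so $P(a)=\Per(F_aE)$ has a local minimum at $0$ and
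$\tr D^2P(0)\ge0$. By Proposition~\ref{prop:normal} the normal of $E$ is
radial. Let $R$ be given by Lemma~\ref{lem:outer}, and let $B_s(o)$ have
volume $V$. Then
\[
 \Per(B_R(o))\le\Per(E)\le\Per(B_s(o)).
\]
Since $A$ is strictly increasing, $R\le s$. So $E$ lies in $B_s(o)$ up to a
null set and has the same volume, which means $E=B_s(o)$ up to a null set.

All balls of volume $V$ are congruent, so each has perimeter $I_M(V)$. This is
the asserted inequality. A set for which equality holds is a minimizer, and we
have just shown that every minimizer is a ball up to a null set.
\end{proof}

\section{Further consequences of the trace computation}\label{sec:further}

\subsection{Smooth stable domains}

Stability means that the second derivative of area is nonnegative along every
smooth volume-preserving variation. Equivalently, the Jacobi form is
nonnegative on functions of mean zero \cite{BdCE}.

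\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Choose $o$ by Lemma~\ref{lem:center} for $E=\Omega$. Each family
$t\mapsto F_{ta}\Omega$ is a smooth volume-preserving variation, so
$D^2P(0)\ge0$. By Proposition~\ref{prop:normal} and continuity, the smooth
function $r^2$ has zero tangential gradient on $\partial\Omega$. Each
component of $\partial\Omega$ is therefore an open and closed subset of a
sphere centered at $o$, and so equals that sphere. On the outermost sphere the
outer normal is $N$ and the mean curvature is $h>0$. On the next one, if there
were one, the outer normal would be $-N$ and the mean curvature $-h<0$. As the
mean curvature is constant, there is only one sphere.
\end{proof}

\subsection{Damek--Ricci spaces}

We use the following facts from \cite{DR} and \cite[Chapter~4]{BTV}. A
Damek--Ricci space is a homogeneous Hadamard manifold. After scaling, its
sectional curvatures lie in $[-4,0]$, and its polar volume density about every
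point is $A=\sinh^{n-1}r\cosh^qr$. Here $n-1=p+q$, where $p$ and $q$ are the
dimensions of the two layers of the underlying Heisenberg-type algebra. If the
space is not symmetric, then $q\ge2$ and $p\ge4$.

\begin{proof}[Proof of Theorem~\ref{thm:DR}]
The symmetric Damek--Ricci spaces have rank one, so assume that $M$ is not
symmetric. Put $h=A'/A$ and define $F_a$ by \eqref{eq:def}, now with
\[
 u=r^2,\qquad \psi=2/r,\qquad w=u(\psi+h).
\]
Lemmas~\ref{lem:stretch}, \ref{lem:center}, and~\ref{lem:outer} hold with the
same proofs. The rest of the argument applies as soon as \eqref{eq:trace} is
replaced by
\begin{equation}\label{eq:DR}
 \tr D^2J(0)\le-4r^2(1-\alpha^2).
\end{equation}

Fix $x\ne o$ and an orthonormal basis $e_0,\dots,e_{n-1}$ of $T_oM$ with $e_0$
pointing to $x$. Put $\varphi_i=\langle e_i,\theta\rangle$. Differentiating
$\Delta\,d(z,\cdot)=h(d(z,\cdot))$ in $z$ at $o$ gives
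$\Delta\varphi_i=h'\varphi_i$. Since $\sum_i\varphi_i^2=1$, it follows that
$\sum_i|\nabla\varphi_i|^2=-h'$. For $i\ge1$, \eqref{eq:drho} again shows that
$DF_{te_i}(x)$ is a shear, with $J(te_i)=|\nu-t\alpha u\nabla\varphi_i|$.
These directions thus contribute at most $-\alpha^2u^2h'$ to the trace, as in
\eqref{eq:shear}.

For $a=te_0$ use a parallel orthonormal frame of $N^\perp$ along the ray. Let
$\mathcal R\le0$ be the Jacobi operator, and let $\mathcal B$ solve
$\mathcal B''+\mathcal R\mathcal B=0$, $\mathcal B(0)=0$, $\mathcal B'(0)=I$.
Then $S=\mathcal B'\mathcal B^{-1}$ is the Hessian of $r$ on $N^\perp$. The
cofactor is block diagonal, with the same radial entry $\lambda_0$ as before
and angular block $(1+tw)\mathcal B(\rho)^{-T}\mathcal B(r)^T$. Since
\[
 (\mathcal B^{-T})'=-S\mathcal B^{-T},\qquad
 (\mathcal B^{-T})''=(2S^2+\mathcal R)\mathcal B^{-T},
\]
this block satisfies \eqref{eq:lambda} with $S$ in place of $k_i$ and
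$-\mathcal R$ in place of $b_i''/b_i$. Apply \eqref{eq:norm} with $c=uh$ and
add the shear directions. With $\xi=\nu-\alpha N$ the result is
\[
 \tr D^2J(0)\le
 u^2\bigl\langle\bigl[(\psi-S)(\psi-3S)-hS+\mathcal R\bigr]\xi,\xi\bigr\rangle .
\]
By Hessian comparison, every eigenvalue $k$ of $S$ satisfies
$1/r\le k\le\coth r+\tanh r$. In particular
$h\ge(p/2+q)(\coth r+\tanh r)\ge4k$, and
\[
 (\psi-k)(\psi-3k)-hk=\psi(\psi-4k)+k(3k-h)\le-\frac4{r^2}.
\]
Together with $\mathcal R\le0$, this proves \eqref{eq:DR}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
A.~R. Aithal and G.~Santhanam,
\emph{Sharp upper bound for the first non-zero Neumann eigenvalue for bounded
domains in rank-1 symmetric spaces},
Trans. Amer. Math. Soc. \textbf{348} (1996), 3955--3965.

\bibitem{BdCE}
J.~L. Barbosa, M.~do Carmo, and J.~Eschenburg,
\emph{Stability of hypersurfaces of constant mean curvature in Riemannian
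manifolds}, Math. Z. \textbf{197} (1988), 123--138.

\bibitem{BTV}
J.~Berndt, F.~Tricerri, and L.~Vanhecke,
\emph{Generalized Heisenberg Groups and Damek--Ricci Harmonic Spaces},
Lecture Notes in Math. 1598, Springer, 1995.

\bibitem{DR}
E.~Damek and F.~Ricci,
\emph{A class of nonsymmetric harmonic Riemannian spaces},
Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 139--142.

\bibitem{FL}
R.~L. Frank and E.~H. Lieb,
\emph{Sharp constants in several inequalities on the Heisenberg group},
Ann. of Math. (2) \textbf{176} (2012), 349--381.

\bibitem{Gromov}
M.~Gromov,
\emph{Metric Structures for Riemannian and Non-Riemannian Spaces},
Progr. Math. 152, Birkh\"auser, 1999.

\bibitem{Helgason}
S.~Helgason,
\emph{Differential Geometry, Lie Groups, and Symmetric Spaces},
Academic Press, 1978.

\bibitem{Hersch}
J.~Hersch,
\emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques
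homog\`enes}, C. R. Acad. Sci. Paris S\'er. A--B \textbf{270} (1970),
A1645--A1648.

\bibitem{Kalaj}
D.~Kalaj,
\emph{The Gromov--Ros conjecture for rank-one symmetric spaces of noncompact
type}, arXiv:2607.20055, 2026.

\bibitem{Maggi}
F.~Maggi,
\emph{Sets of Finite Perimeter and Geometric Variational Problems},
Cambridge Stud. Adv. Math. 135, Cambridge University Press, 2012.

\bibitem{Moser}
J.~Moser,
\emph{On the volume elements on a manifold},
Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{Ritore}
M.~Ritor\'e,
\emph{Isoperimetric Inequalities in Riemannian Manifolds},
Progr. Math. 348, Birkh\"auser, 2023.

\bibitem{Ros}
A.~Ros,
\emph{The isoperimetric problem}, in Global Theory of Minimal Surfaces,
Clay Math. Proc. 2, Amer. Math. Soc., 2005, 175--209.

\bibitem{Silini}
L.~Silini,
\emph{Approaching the isoperimetric problem in $H^m_{\mathbb C}$ via the
hyperbolic log-convex density conjecture},
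Calc. Var. Partial Differential Equations \textbf{63} (2024).

\bibitem{Weinberger}
H.~F. Weinberger,
\emph{An isoperimetric inequality for the $N$-dimensional free membrane
problem}, J. Rational Mech. Anal. \textbf{5} (1956), 633--636.

\end{thebibliography}

\end{document}
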